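# Periodic Review and Approximation Schemes for Large Networks of Matching Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dynamic bipartite matching with Poisson arrivals, where suppliers wait until they abandon and customers must be served at once. The goal is to reach a throughput target within a cost budget. Approximation schemes are known for a constant number of queues and for Euclidean networks of fixed dimension, while the general problem is NP-hard to approximate.

We show that, up to a loss of $\varepsilon$, the problem on *every* network reduces to static combinatorial optimization. First, it suffices to inspect the queues $\mathrm{poly}(1/\varepsilon)$ times per mean patience time and to route customers blindly in between. This frequency depends on neither the size of the network nor the arrival rates. Second, each routing plan can be obtained from one static problem with a constant number of scenarios. Hence an NP oracle suffices for near-optimal control, whereas the time-varying analogue of the problem is PSPACE-hard to approximate.

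The reduction gives randomized polynomial-time approximation schemes, with any number of queues, for planar and minor-free road networks, minor-free compatibility graphs, and doubling metrics. All results allow abandonment rates that differ by any fixed factor.

## 1. Introduction

In ride-hailing and organ allocation, agents on one side of the market wait for a limited time, and requests on the other side must be answered immediately. A planner who holds a supplier for a better request risks losing that supplier. The dynamic matching model captures this tradeoff with a network of queues (Collina et al. 2020, Aouad and Sarıtaç 2022, Kessel et al. 2022). Its optimal policy solves a dynamic program whose dimension is the number of queues.

Patel and Wajc (2024) asked which inputs admit approximation schemes. AmaniHamedani, Aouad, and Saberi (2025) gave schemes for a constant number of queues and for Euclidean networks of fixed dimension. They also asked whether policies with less than full adaptivity can perform well. Yan and Varma (2026) then proved that approximating the optimal throughput of a general network is NP-hard.

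These results leave open where the difficulty of a large network lies. It could lie in a static choice, such as which queues to keep stocked. It could also lie in the need to react to every event, which makes the time-varying problem PSPACE-hard to approximate (Papadimitriou et al. 2021). We show that only the static difficulty is present.

**Problem formulation.** Suppliers of type $i\in[n]$ arrive as a Poisson process of rate $\lambda_i$, and each has an independent exponential patience of rate $\mu_i$. Time is scaled so that $\mu_i\in[1,\kappa]$, where $\kappa$ is a constant. The model of AmaniHamedani et al. (2025) is the case $\kappa=1$. Customers of type $j\in[m]$ arrive at rate $\gamma_j$ and are matched on arrival or lost. A match costs $c_{ij}\in[0,\infty]$. The pairs of finite cost form the *compatibility graph*.

A policy $\pi$ is nonanticipating and may discard suppliers. Its throughput $\tau(\pi)$ is the lower limit of its expected number of matches per unit time. Its cost rate $c(\pi)$ is the corresponding upper limit for cost. Given a target $(c^*,\tau^*)$, a policy is *$(1-\varepsilon)$-approximate* if $c(\pi)\le c^*$ and $\tau(\pi)\ge(1-\varepsilon)\tau^*$.

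An *approximation scheme* is a randomized algorithm that, except with exponentially small probability, returns such a policy or correctly reports that no policy meets the target. For fixed $\varepsilon$ and $\kappa$, its expected preprocessing time and expected time per decision must be polynomial in the binary length of the input.

### 1.1. Static, Periodic, and Adaptive Policies

A static policy never uses the state of the queues to decide where a customer should go. It can lose a constant factor even with one queue (AmaniHamedani et al. 2025). A fully adaptive policy may revise its decisions after every event. The following class lies between the two.

**Definition 1.** A policy is *$\delta$-periodic* if it plans only at the *reviews* $0,\delta,2\delta,\dots$. A plan gives routing probabilities from customer types to the suppliers available at the review, and a discard rate for each of these suppliers. Until the next review, each customer is routed independently. The customer is matched if the chosen supplier is still available, and is lost otherwise.

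If $\delta$ is much smaller than the time between arrivals, this restriction is clearly harmless. We are interested in a $\delta$ that stays fixed as the market grows, so that arbitrarily many events pass between reviews without any response.

### 1.2. Preview of the Main Results and Techniques

The first result holds for all networks and all arrival rates.

> **Theorem 1.** For every $\varepsilon\in(0,1)$ there is $\delta\ge1/\mathrm{poly}(1/\varepsilon)$, depending only on $\varepsilon$ and $\kappa$, with the following property. On every network, every target that some policy meets has a $(1-\varepsilon)$-approximate $\delta$-periodic policy.

To compute the plans, we use a static problem. Given rewards $r_{ij}\in[0,1]$ and capacities $h=(h_u)$ on a finite set of individual suppliers, let
$$R(h)=\max\Big\{\sum_{u,j}r_{uj}x_{uj}:\ \sum_jx_{uj}\le h_u,\ \ \sum_ux_{uj}\le\gamma_j,\ \ x\ge0\Big\}.$$
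Here and below, a supplier $u$ inherits the parameters of its type.

In **Scenario Matching**, we are given weights $p_1,\dots,p_S\ge 0$ and a list of suppliers. Each supplier has a finite menu of vectors $(h_u^1,\dots,h_u^S)$. We must pick one vector from each menu to maximize $\sum_\nu p_\nu R(h^\nu)$. This is a mixed-integer linear program.

> **Theorem 2.** Given an oracle for Scenario Matching, dynamic matching has an approximation scheme on all networks. Each query is posed on disjoint copies of the input network, with rewards $(1-\varphi c_{ij})^+$ for some $\varphi>0$. It has a constant number of scenarios, bounded weights, and menu entries on a fixed finite grid. It need only be answered to within a fixed additive error. These constants depend only on $\varepsilon$ and $\kappa$.

**Corollary 1.** For fixed $\varepsilon$, the optimal throughput of any network can be estimated within a factor $1\pm\varepsilon$ in randomized polynomial time with an NP oracle. In particular, this task is not PSPACE-hard unless the polynomial hierarchy collapses.

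Together with the NP-hardness result of Yan and Varma, this determines the complexity of the estimation problem up to randomized Turing reductions. On structured networks, the oracle can be implemented efficiently.

> **Theorem 3.** Dynamic matching has an approximation scheme, with any number of queues, in each of the following cases.
>
> (a) The costs are shortest-path distances in a directed graph of bounded treewidth.
>
> (b) The compatibility graph excludes a fixed minor, and its costs are arbitrary.
>
> (c) The costs are shortest-path distances in an undirected graph that excludes a fixed minor, such as a planar graph.
>
> (d) The costs are distances in a metric of bounded doubling dimension.

By (b) and the same hardness result, a minor-closed class of compatibility graphs has a scheme exactly when it is not the class of all graphs, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Cases (b) and (d) contain the two classes treated by AmaniHamedani et al. (2025), whose running times have a much better dependence on $\varepsilon$.

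**Marginal values move slowly.** The marginal value of a supplier is the amount by which the optimal value drops if that supplier is removed. Along an optimal trajectory, we show that it is a bounded submartingale after a correction of expected size at most one. Its total squared variation is therefore bounded by a constant, however many events occur elsewhere. A small quadratic penalty transfers this stability from the marginal values to the decisions.

**Slowing down fast matches.** The penalty is small only if no supplier is matched at a very high rate. We postpone such matches and serve them from the customer capacity that this frees. Each customer type has a backlog that decays at a speed set by its freed capacity, and a drift argument bounds the overload.

**Constantly many samples.** With a constant number of reviews, the problem becomes a scenario tree of constant depth. There are exponentially many plans, but the value of each plan concentrates exponentially on the same scale. A constant number of samples per node therefore suffices.

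**Related literature.** On general networks with arbitrary rewards, AmaniHamedani, Aouad, Pollner, and Saberi (2024) obtain slightly more than $1-1/e$ of the online optimum. Arnosti et al. (2026) obtain the tight ratio $1/2$ against an omniscient benchmark. Discrete-review policies with abandonment have been analyzed in large-market limits (Aveklouris et al. 2025, He et al. 2026). Theorem 1 assumes no such scaling. The PSPACE-hardness of the time-varying problem holds even without weights (Braverman et al. 2025).

Several of our tools have precedents:

- Dütting et al. (2026) relate matching with Poisson customers to the allocation of service rates.
- Akan and Ata (2009) prove a martingale property of bid prices in a fluid model of revenue management. Lemma 4 is a one-sided analogue for indivisible suppliers.
- Krylov (1999) studies piecewise constant controls for diffusions.
- The scenario tree is the sparse sampling method of Kearns et al. (2002). Swamy and Shmoys (2012) and Cetin et al. (2025) use sampling for multistage linear programs.
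- Section 4 uses the shifting technique of Baker (1994).

### 1.3. Dynamic Matching Applications

In ride-hailing, pick-up times follow a road map. Bridges and highways can make them far from Euclidean, and Theorem 3(c) allows arbitrary symmetric travel times on the roads of a planar map. In organ allocation, detailed compatibility data may have no useful graph structure. Theorems 1 and 2 still apply: the planner can solve an integer program at intervals set by the patience of those who wait, whatever the size of the market.

### 1.4. Additional Notation and Terminology

A supplier is *present* from its arrival until its patience expires. It is *available* if it is present and has been neither matched nor discarded. Let $a_i=\lambda_i/\mu_i$, and let $P$ be a random set with an independent $\mathrm{Poisson}(a_i)$ number of suppliers of each type. The set present at any time is stochastically contained in $P$.

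Let $\mathcal Z$ be the set of limit points, as the horizon grows, of the vectors of expected match rates $(z_{ij})$ of policies. It is closed under decreasing coordinates, since a match can be replaced by a discard. A target is *attainable* if some $z\in\mathcal Z$ has $|z|:=\sum z_{ij}=\tau^*$ and $c\cdot z\le c^*$. Every target met by a policy is attainable.

We use three properties of $R$.

- **(R1)** $R$ is concave, $R(0)=0$, and $R(h)-R(h')\le\sum_u(h_u-h'_u)^+$.
- **(R2)** If each supplier is deleted with probability at most $p$, the expected loss is at most $pR(h)$. This follows by fixing an optimal flow.
- **(R3)** For $g\ge0$, the difference $R(h+g)-R(h)$ is nonincreasing in $h$. This is the substitutes property of transportation problems (Shapley 1962).

We assume that $\varepsilon\le1/(10\kappa)$ and that $1/\varepsilon$ is an integer. We prove bounds with loss $O(\varepsilon)$, which suffices after rescaling $\varepsilon$. Constants in $O(\cdot)$ depend only on $\kappa$. The letter $C$ denotes a changing quantity that is at most $\mathrm{poly}(1/\varepsilon)$ and depends on neither the network nor $\delta$. We set
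$$T=\varepsilon^{-2},\qquad b=\varepsilon^3,\qquad \beta=\varepsilon^4/2,\qquad K=\varepsilon^{-6}.$$
Our periodic policies run in blocks of length $T$ and discard all suppliers at the end of each block.

## 2. Periodic Review on Arbitrary Networks

We first maximize a single reward and return to the two criteria in Section 2.5. Fix rewards $r_{ij}\in[0,1]$ and a vector $z\in\mathcal Z$ with $|z|=\tau^*$. Define
$$\rho=\mathbb E[R(b\mathbf 1_P)],\qquad B=\tau^*+\rho .$$
By (R1), any random vector $h$ with entries at most $K$, supported on the suppliers present at a given time, satisfies
$$\mathbb E[R(h)]\le\mathbb E[R(K\mathbf 1_P)]\le(K/b)\rho.\tag{1}$$

### 2.1. The Review Problem

Our errors will be proportional to the number of suppliers that we control. Since most suppliers may never be matched, we begin by selecting a small set to control.

For each $\sigma\in\{\varepsilon,2\varepsilon,\dots,1\}$, greedily find a coordinatewise maximal vector $y^\sigma\ge0$, supported on the pairs with $r_{ij}\ge\sigma$, subject to
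$$y^\sigma_{ij}\le\beta,\qquad\sum_j\gamma_jy^\sigma_{ij}\le\beta,\qquad\sum_ia_iy^\sigma_{ij}\le4/\varepsilon.\tag{2}$$
A customer type is *$\sigma$-saturated* if its constraint in (2) is tight. A supplier type $i$ is *core* if $\sum_j\gamma_jy^\sigma_{ij}\ge\beta^2$ for some $\sigma$. Each supplier of a core type is independently declared *active* with probability $1-\varepsilon$. All other suppliers are *passive*. Let $M$ be the total arrival rate of the core types.

**Lemma 1.**

(a) $M\le C\rho$.

(b) For each $\sigma$, the $\sigma$-saturated types have total rate at most $2\rho/\varepsilon$.

(c) If $i$ is not core, the types $j$ that have $r_{ij}\ge\sigma$ and are not $\sigma$-saturated have total rate at most $\beta$.

*Proof.* Fix $\sigma$, and let $F=\sum_{i,j}\gamma_ja_iy^\sigma_{ij}$ and $Y_j=\sum_{u\in P}y^\sigma_{uj}$. The flow $x_{uj}=\gamma_jy^\sigma_{uj}/\max(1,Y_j)$ is feasible for $R(b\mathbf 1_P)$. Seen from any one of its suppliers, the rest of $P$ has the law of $P$. By Jensen's inequality, the expected total flow is therefore at least $F/(2+4/\varepsilon)\ge\varepsilon F/5$. Each unit of flow earns at least $\varepsilon$, so $F\le5\rho/\varepsilon^2$.

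The types that are core because of $\sigma$ satisfy $\sum a_i\le F/\beta^2$, which gives (a). The saturated types satisfy $\sum\gamma_j\le\varepsilon F/4$, which gives (b). In (c), the constraints of both $i$ and $j$ are slack, so maximality forces $y^\sigma_{ij}=\beta$. The claim follows from $\sum_j\gamma_jy^\sigma_{ij}<\beta^2$. ∎

Let $1/\delta$ be an integer multiple of $\varepsilon^{-3}$. The *review problem* is the following Markov decision process with $L=T/\delta$ stages.

- The state is the set $A$ of available suppliers, which is initially empty.
- An action $h$ gives each active supplier a rate in $\{0,\delta,2\delta,\dots,K\}$ and each passive supplier the rate $b$. It earns $\delta R(h)$.
- Each $u\in A$ remains independently with probability $e^{-(\mu_u+h_u)\delta}$. New suppliers who are still present at the next review join the state.

Let $V_k(A)$ be the value function at stage $k$, and let $V=V_0(\emptyset)$.

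An action $h$ defines a plan. Take an optimal flow $x$ for $R(h)$ that uses only pairs of positive reward. Route a type-$j$ customer to $u$ with probability $x_{uj}/\gamma_j$, and discard $u$ at rate $h_u-\sum_jx_{uj}$. By Poisson splitting, this plan has exactly the transitions above. Its expected reward is at least
$$(1-(K+\kappa)\delta)\,\delta R(h).\tag{3}$$

**Proposition 1.** There is $\delta\ge1/\mathrm{poly}(1/\varepsilon)$, depending only on $\varepsilon$ and $\kappa$, with $(K+\kappa)\delta\le\varepsilon$, such that
$$V\ge T\rho/4\qquad\text{and}\qquad V\ge T\big(r\cdot z-O(\varepsilon)\tau^*\big).$$

The proof occupies Sections 2.2 to 2.4.

### 2.2. Bounded Removal Rates

We start from a finite-horizon version of $z$. The next lemma is proved in Appendix A.

**Lemma 2.** Some policy on $[0,T]$, starting empty, makes no matches outside $[1,T-1]$, makes at most $T\tau^*$ matches in expectation, and has expected reward at least $T(r\cdot z-O(\varepsilon)\tau^*)$.

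A *rate control* is the continuous-time counterpart of the review problem. It assigns a rate $h_u(t)$ to each available supplier, using the past and its own randomness. Active suppliers get rates in $[0,K]$, and passive suppliers get the rate $b$. Supplier $u$ is removed with intensity $h_u(t)$, and the control earns $\int_0^TR(h(t))\,dt$.

**Lemma 3.** Some rate control earns at least $T(r\cdot z-O(\varepsilon)B)$ and removes at most $T\tau^*$ active suppliers, both in expectation.

*Proof.* Run the policy of Lemma 2 in the background on the same suppliers, without telling it which are active. Let $x_{uj}(t)$ be the intensity with which it matches $u$ to type $j$. Then $\sum_ux_{uj}(t)\le\gamma_j$ and $\mathbb E\int\sum_{u,j}x_{uj}\le T\tau^*$. We define the removal rates and modify $x$ into a flow that fits them.

*Step 1: Passive suppliers.* They are removed by independent clocks of rate $b$, which the background policy ignores. Delete the flow on passive suppliers of core types, and the flow on passive suppliers that has reward below $\varepsilon$. This loses at most $2\varepsilon T\tau^*$.

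For each remaining flow $x_{uj}$ on a passive supplier, let $\sigma=\varepsilon\lfloor r_{uj}/\varepsilon\rfloor$. If $j$ is not $\sigma$-saturated, keep the flow. Otherwise, let $Y$ be the sum of $y^\sigma_{wj}$ over the present passive suppliers $w$. If $Y\ge1$, spread the flow over these suppliers in the proportions $y^\sigma_{wj}/Y$, which loses at most $\varepsilon$ per unit of flow. If $Y<1$, delete it.

For $t\ge1$, the number of present passive suppliers of type $i$ is Poisson with mean at least $\varepsilon a_i/2$. Thus $\mathbb EY\ge2$ and $\mathrm{Var}\,Y\le\beta\,\mathbb EY$, which give $\Pr[Y<1]\le2\beta$. By Lemma 1(b), the deletions lose at most $4\beta T\rho/\varepsilon^2=2\varepsilon^2T\rho$.

By Lemma 1(c) and (2), each passive supplier now carries at most $2\beta$ for each $\sigma$, hence at most $b$ in total. Finally, delete the flow on passive suppliers whose clocks have rung. This loses at most a fraction $bT=\varepsilon$.

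*Step 2: Active suppliers.* Let $H_u=\sum_jx_{uj}$. While $H_u\le K$, keep the flow on $u$, set $h_u=H_u$, and remove $u$ when the background policy matches it.

While $H_u>K$, call $u$ *fast*, delete its flow, and set $h_u=0$. If the background policy matches $u$ at such a time, we *release* $u$ with backlogs $g_{uj}=x_{uj}/H_u$. These sum to one and satisfy $g_{uj}\le\gamma_j/K$. The expected value of $\sum_j r_{uj}g_{uj}$, summed over all releases, equals the expected reward of the deleted flow.

Let $f_j(t)=\sum_{u\text{ fast}}x_{uj}(t)/\gamma_j$ be the share of type $j$ that has been freed, and let $\Lambda=\varepsilon^{-3}$. After a release, the backlogs follow
$$g_{uj}'=-\Lambda(f_j+\varepsilon)\,g_{uj}.$$
Write $s_u=\sum_jg_{uj}$. While $u$ is available and $s_u>\varepsilon$, give it the flow $-g'_{uj}/s_u$ from type $j$. Remove it at the total rate $-s_u'/s_u\le2\Lambda\le K$, using fresh randomness.

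Condition on the background trajectory, the patience times, and the set of active suppliers. Until $u$ abandons or $s_u$ reaches $\varepsilon$, it is unremoved with probability $s_u$, independently of the other suppliers. Its expected flow from $j$ is then $-g'_{uj}$. So it recovers the reward of its initial backlogs, less at most the final value of $s_u$. Since $s_u$ decays at rate at least $\Lambda\varepsilon$, it reaches $\varepsilon$ within time $\varepsilon$. Unconditionally, $u$ abandons within that time with probability at most $\kappa\varepsilon$. This step therefore loses $O(\varepsilon)T\tau^*$.

*Step 3: Customer capacities.* Fix $j$ and drop it from $f_j$. Let $G=\Lambda\sum_ug_{uj}/\gamma_j$, summed over all released suppliers. Its jumps have size at most $\Lambda/K=\varepsilon^3$ and raise it at mean rate $\Lambda f$. Between jumps, it decreases at rate $\Lambda(f+\varepsilon)G$. Hence
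$$\mathbb E\int(f+\varepsilon)G\le\mathbb E\int f.$$
The process $\Psi=((G-1)^+)^2$ has drift at most
$$2\Lambda(G-1)^+\big(f-(f+\varepsilon)G\big)+\varepsilon^3\Lambda f\ \le\ -2\Lambda(f+\varepsilon)\Psi+\varepsilon^3\Lambda f .$$
It follows that $2\,\mathbb E\int(f+\varepsilon)\Psi\le\varepsilon^3\,\mathbb E\int f$.

The released suppliers use the share $(f+\varepsilon)\tilde G$ of type $j$, where $\tilde G$ sums $\Lambda g_{uj}/(\gamma_js_u)$ over those still being served. Under the conditioning of Step 2, the terms are independent and at most $\varepsilon^2$, and their sum has mean at most $G$. The conditional expectation of $((\tilde G-1)^+)^2$ is thus at most $2\Psi+2\varepsilon^2G$. Using $(x-\varepsilon)^+\le(x^+)^2/(4\varepsilon)$, we obtain
$$\mathbb E\int(f+\varepsilon)(\tilde G-1-\varepsilon)^+\le\varepsilon\,\mathbb E\int f .$$
Deleting this excess for all $j$ loses at most $\varepsilon T\tau^*$. Type $j$ then carries at most the share $1-f+(f+\varepsilon)(1+\varepsilon)\le1+3\varepsilon$. Dividing the flow by $1+3\varepsilon$, without changing the removal rates, makes it feasible for $R(h(t))$.

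Finally, every removed active supplier was matched by the background policy. ∎

### 2.3. Stability of Marginal Values

Let $\eta=\varepsilon/K$, and consider the rate control that maximizes
$$\mathbb E\int_0^T\Big(R(h)-\eta\sum_{u\text{ active}}h_u^2\Big)dt.$$
The control of Lemma 3 pays a penalty of at most $\eta KT\tau^*$. The optimal control therefore satisfies
$$\mathbb E\int_0^TR(h(t))\,dt\ge T\big(r\cdot z-O(\varepsilon)B\big).\tag{4}$$

Let $W(t,A)$ be its value function.[^1] For $u\in A$, define the *marginal value* $v_u=W(t,A)-W(t,A-u)$. We have $0\le v_u\le1$. Indeed, an extra supplier can be ignored, and a missing one can be simulated at a loss of at most $\mathbb E\int h_u\le1$. The Bellman equation reads
$$0=\partial_tW+\mathcal AW+\max_h\Big\{R(h)-\eta\sum_{u\text{ active}}h_u^2-\sum_{u\in A}(h_u+\mu_u)v_u\Big\},\tag{5}$$
where $\mathcal A$ is the generator of the arrivals.

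[^1]: Formally, ignore all suppliers after the first $N_0$ and include the number of arrivals in the state. Then (5) is a finite system of differential equations, and standard verification applies. The truncation adds $o(1)$ to each bound below as $N_0\to\infty$.

Let $v_u(t)$ be the marginal value along the optimal trajectory, frozen at its last value when $u$ leaves. Write $\underline t=\delta\lfloor t/\delta\rfloor$.

**Lemma 4.** For each active supplier $u$, conditionally on the history at its arrival,
$$\mathbb E\int\big(v_u(t)-v_u(\underline t)\big)^2dt\le3\delta ,$$
where the integral runs from the first review after its arrival to $T$.

*Proof.* Let $h$ be the maximizer in (5) at $A$, and let $h_{-u}$ be its restriction to $A-u$. The expression in (5) equals zero at $(A,h)$ and is at most zero at $(A-u,h_{-u})$. Subtract the second from the first. The time derivatives, the arrivals, and the departures of other suppliers together give the drift of $v_u(t)$. This drift is therefore at least
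$$-\big(R(h)-R(h_{-u})\big)+\eta h_u^2+(h_u+\mu_u)v_u\ \ge\ -h_u .$$
So $v_u(t)+\int^th_u$ is a submartingale.

Put $\Phi(t)=\mathbb E[v_u(t)^2+2\int^th_u]$, which lies in $[0,3]$. For $s\le t$, since $v_u(s)\in[0,1]$,
$$\mathbb E\big(v_u(t)-v_u(s)\big)^2=\mathbb E\big[v_u(t)^2-v_u(s)^2\big]-2\,\mathbb E\big[v_u(s)\big(v_u(t)-v_u(s)\big)\big]\le\Phi(t)-\Phi(s).$$
In particular, $\Phi$ is nondecreasing. Each review period contributes at most $\delta$ times the increase of $\Phi$ over that period, and these increases sum to at most $3$. ∎

### 2.4. Proof of Proposition 1

Fix $t$. Let $A,h,v$ be the state, rates, and marginal values of the optimal control at time $\underline t$. Let $A',h',v'$ be the same objects at time $t$. Let $D$ be the set of active suppliers in $A\cap A'$, and define
$$\mathrm{out}(t)=R(h)-R(h|_{A\cap A'}),\qquad\mathrm{in}(t)=R(h')-R(h'|_{A\cap A'}).$$

**Turnover is small.** Each supplier in $A$ leaves by time $t$ with probability at most $(K+\kappa)\delta$. By (R2) and (1), $\mathbb E[\mathrm{out}(t)]\le C\delta\rho$.

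The new active suppliers contribute at most $K\delta M$ to $\mathbb E[\mathrm{in}(t)]$. Let $P'$ be the passive part of $A'$. By (R3), the new passive suppliers contribute at most $R(b\mathbf 1_{P'})-R(b\mathbf 1_{P'\cap A})$. Passive suppliers form independent infinite-server queues. So, given the types in $P'$, each of its members is new with probability at most
$$p(t)=\min\Big\{1,\frac{(\kappa+1)\delta}{1-e^{-t}}\Big\}.$$
By (R2), their expected contribution is at most $p(t)\rho$. Since $\int_0^Tp=O(T\sqrt\delta)$, Lemma 1(a) gives
$$\mathbb E\int_0^T(\mathrm{in}+\mathrm{out})\le C\sqrt\delta\,B.\tag{6}$$

**Rates are stable.** The objective in (5) is strongly concave. Moving away from its maximizer lowers it by at least $\eta$ times the squared distance. At time $\underline t$, compare $h$ with the action that equals $h'$ on $D$ and vanishes on the other active suppliers. Make the symmetric comparison at time $t$. Adding the two inequalities gives
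$$2\eta\sum_D(h_u-h_u')^2\le\mathrm{in}+\mathrm{out}+\sum_D(v'_u-v_u)(h_u-h'_u),$$
and therefore
$$\eta\sum_D(h_u-h'_u)^2\le\mathrm{in}+\mathrm{out}+\frac1{4\eta}\sum_D(v_u'-v_u)^2 .$$
At most $TM$ active suppliers arrive in expectation. By (6) and Lemma 4, $\mathbb E\int\sum_D(h_u-h'_u)^2\le C\sqrt\delta B$.

For $u\in D$, let $\hat h_u(t)$ be $h_u(\underline t)$ rounded down to a multiple of $\delta$. For a new active supplier, let $\hat h_u(t)=0$. Since $\mathbb E|D|\le M$, the Cauchy–Schwarz inequality gives
$$\Delta:=\mathbb E\int_0^T\sum_{u\in A'\text{ active}}|h_u(t)-\hat h_u(t)|\,dt\le C\delta^{1/4}B .$$

**Coupling.** Run the review problem alongside the optimal control, with the same arrivals and patience times. At each review, give an active supplier the rate $\hat h_u$ if it is available in both systems, and the rate zero otherwise. Call this action $\tilde h$.

Each supplier has one Poisson clock of rate $K$ with uniform marks in $[0,K]$. A ring removes the supplier from each system in which its rate is at least the mark. Because the clocks have independent increments, we obtain a valid randomized policy for the review problem, which earns at most $V$.

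A passive supplier that is available under the optimal control is also available in the review problem. The expected number of active suppliers for which this ever fails is at most $\Delta$. By (R1), $R(h(t))-R(\tilde h)$ is at most $\mathrm{in}(t)+\sum_D|h_u(t)-\hat h_u(t)|$, plus $K$ times the number of such suppliers. Hence
$$V\ge\mathbb E\int_0^TR(h(t))\,dt-\mathbb E\int_0^T\mathrm{in}-(1+KT)\Delta .$$
Choose $\delta$ so that the last two terms total at most $\varepsilon B$ and $(K+\kappa)\delta\le\varepsilon$. Then (4) gives $V\ge T(r\cdot z-O(\varepsilon)B)$.

**Removing $\rho$.** Consider the policy that gives every supplier the rate $b$. At each review after time $1$, its state stochastically contains a Poisson set with means $(1-1/e)e^{-bT}a_i\ge a_i/2$. By (R2), $V\ge(T-1)\rho/2\ge T\rho/4$. Thus $(1+O(\varepsilon))V\ge T(r\cdot z-O(\varepsilon)\tau^*)$. The proposition follows because $r\cdot z\le\tau^*$. ∎

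### 2.5. Proof of Theorem 1

Let $z$ attain the target. If $c^*>0$, rescale the costs so that $c^*=\tau^*$. If $c^*=0$, rescale them so that every positive cost exceeds $1/\varepsilon$. In that case, the policies below use only pairs of zero cost.

For $\varphi\in\{\varepsilon,2\varepsilon,\dots,1\}$, set $r_{ij}=(1-\varphi c_{ij})^+$. Then $r\cdot z\ge(1-\varphi)\tau^*$. Proposition 1 and (3) give a $\delta$-periodic policy whose throughput $\tau_\varphi$ and cost rate $c_\varphi$ satisfy
$$\tau_\varphi-\varphi c_\varphi\ge(1-\varphi-\varepsilon')\tau^*,\qquad\text{where }\varepsilon'=O(\varepsilon).\tag{7}$$

We claim that some convex combination of the points $(\tau_\varphi,c_\varphi)$ and the origin has throughput at least $(1-\varepsilon'-\varepsilon)\tau^*$ and cost at most $\tau^*$. Otherwise, by separation, there are $\alpha,\psi\ge0$ such that all these points satisfy
$$\alpha\tau-\psi c<\big(\alpha(1-\varepsilon'-\varepsilon)-\psi\big)\tau^* .$$
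The origin shows that $\psi<\alpha$, so we may take $\alpha=1$ and $\psi<1$. Pick a grid point $\varphi\in[\psi,\psi+\varepsilon]$. Then (7) gives $\tau_\varphi-\psi c_\varphi\ge(1-\psi-\varepsilon-\varepsilon')\tau^*$, a contradiction.

Drawing a policy from this mixture at the start of each block proves the theorem. ∎

## 3. Reduction to a Static Problem

The review problem has constantly many stages but exponentially many states and actions. We now solve it with an oracle for Scenario Matching.

### 3.1. The Sampled Policy

At review $k$, build a complete $N$-ary tree whose levels are the stages $k,\dots,L-1$. Each node $\nu$ has a *population* $U_\nu$. The population of the root is the current state.

Each child of $\nu$ independently draws one period of new suppliers and a uniform number $\omega_u\in[0,1]$ for every $u\in U_\nu$. Its population consists of the new suppliers and of those with $\omega_u\le e^{-\mu_u\delta}$. New suppliers are available at the child. A supplier that is available at $\nu$ with rate $h_u^\nu$ remains available at the child if $\omega_u\le e^{-(\mu_u+h_u^\nu)\delta}$.

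The availability of a supplier thus depends only on its own rates at earlier nodes. This lets us write the sampled problem as Scenario Matching.

- The scenarios are the nodes, with weights $p_\nu=\delta N^{-\mathrm{depth}(\nu)}$.
- The menu of an active supplier consists of all vectors with entries in $\{0,\delta,\dots,K\}$ that vanish wherever the supplier is unavailable.
- The menu of a passive supplier has one vector, equal to $b$ where the supplier is available and to zero elsewhere.

The *sampled policy* solves this instance to within an additive error $\varepsilon\delta$ and plays the action found at the root.

### 3.2. Accuracy of the Sample

**Proposition 2.** Suppose that $\tau^*\ge1$. For some $N=\mathrm{poly}(1/\varepsilon)$, the sampled policy earns at least $T(r\cdot z-O(\varepsilon)\tau^*)$ in the review problem.

We use the following inequality of Boucheron, Lugosi, and Massart (2000). Let $Z\ge0$ be a function of independent variables. Suppose that there are functions $Z_u$, not depending on the $u$-th variable, with $0\le Z-Z_u\le1$ and $\sum_u(Z-Z_u)\le Z$. Then, for all real $s$,
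$$\log\mathbb E\,e^{s(Z-\mathbb EZ)}\le(e^s-s-1)\,\mathbb EZ.\tag{8}$$

*Proof of Proposition 2.* The function $V_k$ is monotone. Under an optimal policy from $A$, let $w_u\le KT$ be the expected reward routed through $u$. Simulating a missing supplier shows that $V_k(A)-V_k(A-u)\le w_u$, and we have $\sum_{u\in A}w_u\le V_k(A)$. After a fixed state and action, suppliers belong to the next state $A'$ independently, with the Poisson arrivals viewed as limits of Bernoulli sums. So (8) applies to $Z=V_k(A')/(KT)$.

Consider a node $\nu$ at stage $k$ whose population has $n_\nu$ active suppliers. At most $J_\nu=(K/\delta+2)^{n_\nu}$ state-action pairs can occur there. Let $Q_k(A,h)$ be the true value of a pair, and let $\hat Q_\nu(A,h)$ be its value under backward induction on the tree. Put $e_\nu=\max|\hat Q_\nu-Q_k|$, over these pairs.

At a leaf, $e_\nu=0$. At any other node, $e_\nu$ is at most the average of $e$ over its children, plus
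$$d_\nu=\max_{(A,h)}\Big|\frac1N\sum_{\text{children}}V_{k+1}(A')-\mathbb E\,V_{k+1}(A')\Big| .$$
Condition on everything drawn on the way to $\nu$, and let $U'$ be the population of a child. Apply (8) with $\pm s$, where $s\in(0,1]$, and bound the maximum of the exponentials by their sum. This gives
$$\mathbb E\,d_\nu\le\frac{KT\log(2J_\nu)}{sN}+s\,\mathbb E\,V_{k+1}(U').$$

Now average over the real history and the tree. Every population is stochastically contained in $P$. Thus $\mathbb En_\nu\le M$, and (1) gives $\mathbb EV_{k+1}(U')\le TK\rho/b$. Since $B\ge1$, we can choose first $s$ and then $N=\mathrm{poly}(1/\varepsilon)$ so that $\mathbb Ed_\nu\le\varepsilon B/L^2$. Then $\mathbb Ee_{\mathrm{root}}\le\varepsilon B/L$.

The action played at review $k$ satisfies $V_k(A)-Q_k(A,h)\le2e_{\mathrm{root}}+\varepsilon\delta$. Summing over the reviews, the policy earns at least $V-O(\varepsilon)TB$. By Proposition 1, $T\rho\le4V$, so this is at least $(1-O(\varepsilon))V-O(\varepsilon)T\tau^*$. The second bound of Proposition 1 completes the proof. ∎

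### 3.3. Proof of Theorem 2

Rates written in binary may be exponentially large or small. The following lemma, proved in Appendix B, removes these cases.

**Lemma 5.** Let $q=nm/\varepsilon^2$.

(a) If $\tau^*\ge q$ or $\tau^*\le q^{-2}$, a polynomial-time algorithm finds a $(1-O(\varepsilon))$-approximate policy or certifies that the target is unattainable.

(b) Otherwise, thin every arrival stream to rate at most $q^{20}$. If $(c^*,\tau^*)$ was attainable, then $(c^*,(1-O(\varepsilon))\tau^*)$ is attainable afterward.

In case (b), take $\lceil1/\tau^*\rceil$ disjoint copies of the thinned market and multiply the target by this number. The real market plays the role of a uniformly random copy, and the other copies are simulated. We may thus assume that $\tau^*\ge1$ and that all rates are polynomially bounded.

Normalize the costs as in Section 2.5. For each $\varphi$, Proposition 2 and (3) give a policy satisfying (7). Its queries have at most $N^L=\exp(\mathrm{poly}(1/\varepsilon))$ scenarios and polynomially many suppliers in expectation.

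The number of matches in a block is bounded by a Poisson variable with polynomial mean, and each match costs at most $1/\varepsilon$. Simulating polynomially many blocks therefore estimates every $\tau_\varphi$ and $c_\varphi$ to within $\varepsilon\tau^*$, with exponentially small failure probability.

By linear programming, look for a mixture of these policies and the idle policy with estimated cost at most $(1-\varepsilon)\tau^*$ and estimated throughput at least $(1-\varepsilon'-4\varepsilon)\tau^*$. Any such mixture is $(1-O(\varepsilon))$-approximate. If the target is attainable, the mixture of Section 2.5 scaled by $1-2\varepsilon$ qualifies. If no mixture qualifies, we reject the target. ∎

*Proof of Corollary 1.* A choice of menu vectors can be evaluated in polynomial time, so an NP oracle solves Scenario Matching. Set all finite costs to zero, and run the scheme on a geometric grid of polynomially many throughput targets. The largest accepted target is the estimate. The last claim holds because $\mathrm{BPP}^{\mathrm{NP}}$ lies in the polynomial hierarchy. ∎

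## 4. Approximation Schemes for Structured Networks

### 4.1. Bounded Treewidth

*Proof of Theorem 3(a).* Let the types be located at vertices of a directed graph $H$ with nonnegative arc lengths and treewidth $w$. Taking disjoint copies preserves treewidth, so it suffices to answer the queries of Theorem 2 on $H$.

By path decomposition, $R(h)$ is the maximum, over flows in $H$ from suppliers to customers within their capacities, of the amount delivered minus $\varphi$ times the total length traveled.

Round each $\gamma_j$ down to a multiple of $\zeta=\varepsilon\delta/(mT)$. The scenario weights sum to at most $T$, so this costs at most $\varepsilon\delta$. In units of $\zeta$, all capacities are now integers, and the total supply is at most a number $X$ that is polynomial in the size of the query. Each scenario has an optimal flow that is integral and acyclic.

For each vertex, list the supply vectors in $\{0,\dots,X\}^S$ that its suppliers can produce together. This takes polynomial time if their menus are added one at a time.

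Now run dynamic programming on a tree decomposition of $H$. A state records, for each vertex of the bag and each scenario, the net outflow on the arcs processed so far. There are at most $(2X+1)^{S(w+1)}$ states.

- To process an arc, choose its $S$ flow values and charge their weighted length.
- To join two subtrees, add their states.
- To forget a vertex, choose a supply vector from its list, together with amounts shipped and delivered that respect its capacities and match its net outflows. Credit the weighted deliveries.

This solves the rounded query exactly in polynomial time. ∎

### 4.2. Excluded Minors and Doubling Metrics

We use three known decompositions, each computable in polynomial time.

- **(D1)** (Demaine et al. 2005.) For every $k$, the vertices of a graph excluding a fixed minor can be split into $k$ classes so that deleting any one class leaves treewidth $O(k)$.
- **(D2)** (Chang et al. 2024.) For every $D>0$, an edge-weighted graph excluding a fixed minor can be split into connected clusters of diameter at most $D$ with the following property. For any two vertices at distance $d$, their clusters are joined in the cluster graph by a path with $O(\lceil d/D\rceil)$ edges, all of whose clusters meet a shortest path between the two vertices.
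- **(D3)** (Gupta et al. 2003.) For every $D>0$, a metric of bounded doubling dimension has a random partition into clusters of diameter at most $D$ that separates two points at distance $d$ with probability $O(d/D)$.

In this subsection, constants may depend on the excluded minor or the dimension. In each case, we build polynomially many instances of bounded treewidth whose costs are at least the true costs. In one of them, $(c^*,(1-O(\varepsilon))\tau^*)$ is attainable. We run the scheme of part (a) on all of them and return any policy found.

*Proof of Theorem 3(b).* Apply (D1) with $k=1/\varepsilon$. Some class touches at most a fraction $2\varepsilon$ of the flow $z$. Delete that class, and direct the remaining edges from suppliers to customers. ∎

In the two metric cases, a target with $c^*=0$ splits into separate markets at single points, to which part (a) applies. We therefore normalize $c^*=\tau^*$.

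*Proof of Theorem 3(c).* Pairs at distance more than $1/\varepsilon$ carry at most $\varepsilon\tau^*$ of the flow, and we drop them. Apply (D2) with $D=\varepsilon$. Each remaining pair has a cluster path with at most $\ell=O(\varepsilon^{-2})$ edges. The cluster graph excludes the same minor, so we can apply (D1) to it with $k=(\ell+1)/\varepsilon$. Some class meets the paths of at most an $\varepsilon$ fraction of the flow. Delete that class, and root a tree decomposition of what remains, of width $w=O(k)$.

For a cluster $u$, let $\mathrm{top}(u)$ be the bag closest to the root that contains $u$. A *move* goes from $u$ to any member of $\mathrm{top}(u)$. Let $\Gamma(u)$ be the set reachable from $u$ in at most $\ell$ moves, so that $|\Gamma(u)|\le(w+1)^\ell$.

Choose a center in each cluster. Form a graph $H$ by joining each type to the center of its cluster, and the center of each $u$ to the centers of $\Gamma(u)$. Give each edge its true distance as its length.

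The graph $H$ has bounded treewidth. To see this, replace each bag by the union of $\Gamma(u)$ over its members. If $o\in\Gamma(u)$, then $o\in\Gamma(u')$ for every $u'$ on a shortest sequence of moves from $u$ to $o$, and consecutive members of this sequence share a bag. So the bags containing $o$ remain connected. The types are added as leaves.

Now take a surviving cluster path from $u$ to $v$, and let $o$ be a cluster on it whose top bag is closest to the root. We claim that $o\in\Gamma(u)$. Walk from $u$ to $o$, and let $y$ be the visited cluster with the highest top bag. Every bag of a visited cluster lies in the subtree of $\mathrm{top}(y)$. The next cluster shares one of these bags. If its top bag is at least as high as $\mathrm{top}(y)$, it therefore belongs to $\mathrm{top}(y)$. So $o$ is reached in at most $\ell$ moves. By symmetry, $o\in\Gamma(v)$.

The cluster $o$ meets a shortest path between the two types, so their distance in $H$ is at most $c_{ij}+6\varepsilon$. Dividing the surviving flow by $1+6\varepsilon$ restores the cost budget. ∎

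*Proof of Theorem 3(d).* Apply (D3) with $D=1/\varepsilon$. The expected separated flow is $O(\varepsilon)\,c\cdot z=O(\varepsilon)\tau^*$. Among polynomially many samples, one separates only $O(\varepsilon)\tau^*$, except with exponentially small probability. Each cluster has an $\varepsilon$-net of bounded size. Join its net points to each other, and join each type to the nearest one. The resulting graph has bounded treewidth, and distances within a cluster grow by at most $4\varepsilon$. Scale the flow as before. ∎

## 5. Conclusion

On every network of matching queues, a near-optimal policy needs to reconsider its decisions only a bounded number of times during a supplier's stay. The remaining work is a static problem, which is NP-hard in general and tractable on the networks of Theorem 3. The results have three limits.

**Unbounded ranges.** The number of reviews grows with $\kappa$, so abandonment rates spread over many scales are not covered. Our errors are also proportional to throughput. This suits the cost-throughput objective, but does not give a multiplicative guarantee for rewards of unbounded range.

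**Patient customers.** Our selection of active suppliers uses the fact that customers do not wait. Two-sided and non-bipartite markets would need a counterpart of Lemma 1.

**Running time.** The exponent of the running time in Theorem 3 is very large as a function of $1/\varepsilon$, and it is open whether it can be made independent of $\varepsilon$. The best ratio achievable in polynomial time on general networks also remains open.

## References

Akan M, Ata B (2009). Bid-price controls for network revenue management: Martingale characterization of optimal bid prices. *Math. Oper. Res.* 34(4).

AmaniHamedani A, Aouad A, Pollner T, Saberi A (2024). Improved approximations for stationary bipartite matching: Beyond probabilistic independence. arXiv:2411.08218.

AmaniHamedani A, Aouad A, Saberi A (2025). Adaptive approximation schemes for matching queues. arXiv:2501.08775.

Aouad A, Sarıtaç Ö (2022). Dynamic stochastic matching under limited time. *Oper. Res.* 70(4).

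Arnosti N, Niazadeh R, Nuti P, Simon F (2026). Dynamic matching with abandonment: Optimal guarantees via static priority policies. arXiv:2610.12991.

Aveklouris A, DeValve L, Stock M, Ward A (2025). Matching impatient and heterogeneous demand and supply. *Oper. Res.*

Baker B (1994). Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1).

Boucheron S, Lugosi G, Massart P (2000). A sharp concentration inequality with applications. *Random Structures & Algorithms* 16(3).

Braverman M, Derakhshan M, Pollner T, Saberi A, Wajc D (2025). New philosopher inequalities for online Bayesian matching, via pivotal sampling. *SODA*. arXiv:2407.15285.

Cetin S, Chen Y, Goldberg DA (2025). Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.

Chang HC, Conroy J, Le H, Milenković L, Solomon S, Than C (2024). Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. *SODA*.

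Collina N, Immorlica N, Leyton-Brown K, Lucier B, Newman N (2020). Dynamic weighted matching with heterogeneous arrival and departure rates. arXiv:2012.00689.

Demaine E, Hajiaghayi M, Kawarabayashi K (2005). Algorithmic graph minor theory: Decomposition, approximation, and coloring. *FOCS*.

Dütting P, Feldman M, Molina M (2026). Optimal online stochastic matching. arXiv:2610.19866.

Gupta A, Krauthgamer R, Lee JR (2003). Bounded geometries, fractals, and low-distortion embeddings. *FOCS*.

He S, Wei Y, Xu J (2026). Longest-queue policies in dynamic matching with abandonments. arXiv:2611.01431.

Kearns M, Mansour Y, Ng A (2002). A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Machine Learning* 49.

Kessel K, Saberi A, Shameli A, Wajc D (2022). The stationary prophet inequality problem. *EC*. arXiv:2107.10516.

Krylov NV (1999). Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. *Electron. J. Probab.* 4.

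Papadimitriou C, Pollner T, Saberi A, Wajc D (2021). Online stochastic max-weight bipartite matching: Beyond prophet inequalities. *EC*.

Patel N, Wajc D (2024). Combinatorial stationary prophet inequalities. *SODA*.

Shapley LS (1962). Complements and substitutes in the optimal assignment problem. *Naval Res. Logist. Quart.* 9(1).

Swamy C, Shmoys D (2012). Sampling-based approximation algorithms for multistage stochastic optimization. *SIAM J. Comput.* 41(4).

Yan C, Varma SM (2026). Impatience makes matching NP-hard. arXiv:2611.20234.

## Appendix A. Proof of Lemma 2

Take a long horizon and a policy whose match rates over that horizon are $z+o(1)$. Cut the horizon into windows of length $T'=T-1/\varepsilon-1$, and choose one uniformly at random. Its expected match counts are $T'(z+o(1))$. At its start, the numbers of present suppliers are independent Poisson variables with some means $a_i'\le a_i$.

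In the real system, idle for time $1/\varepsilon$. The numbers of available suppliers are then independent Poisson variables with means at least $(1-\varepsilon)a_i$. Thin them to means $(1-\varepsilon)a_i'$, and add $\mathrm{Poisson}(\varepsilon a_i')$ simulated suppliers of each type. Sample the history of the original policy before the window, conditionally on the resulting present set.

Follow that policy for time $T'$, forgoing its matches with simulated suppliers. By memorylessness, the trajectory has the law of the chosen window. Each supplier is real with probability at least $1-\varepsilon$, independently of this trajectory. Both bounds follow, since $(1-2\varepsilon)T\le T'<T$. ∎

## Appendix B. Proof of Lemma 5

Consider a single queue in which suppliers and customers both arrive at rate $x$ and are matched greedily. Let $X$ be its stationary length. Setting the drifts of $X$ and $X^2$ to zero gives $\mu\,\mathbb EX^2=x$. Its throughput is therefore
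$$x-\mu\,\mathbb EX\ge x-\sqrt{\kappa x}.\tag{9}$$
This estimate, and the idea of separating rare suppliers when the target is small, appear in AmaniHamedani et al. (2025).

**Large targets.** Suppose that $\tau^*\ge q$. Find $z\ge0$ with $|z|=\tau^*$, $c\cdot z\le c^*$, $\sum_jz_{ij}\le\lambda_i$, and $\sum_iz_{ij}\le\gamma_j$. If there is none, the target is unattainable. Split the streams so that each pair has its own queue with both rates equal to $z_{ij}$. By (9), the loss is at most $\sqrt{\kappa nm\tau^*}=O(\varepsilon)\tau^*$.

**Small targets.** Suppose that $\tau^*\le q^{-2}$. Write $\ell_i=(\lambda_i-\sum_jz_{ij})/\mu_i$ for the mean queue length. Every $z\in\mathcal Z$ satisfies
$$z_{ij}\le\gamma_j\ell_i,\qquad\sum_{i\in I}z_{ij}\le\gamma_j\Big(1-e^{-\sum_{i\in I}a_i}\Big)\quad\text{for all }I\subseteq[n].$$
This linear program is solvable in polynomial time (AmaniHamedani et al. 2024). Find a solution with $|z|=\tau^*$ and $c\cdot z\le c^*$, or reject the target. Call type $i$ *rare* if $\lambda_i\le1/q$, and *common* otherwise. Some rare supplier is present with probability at most $n/q\le\varepsilon$.

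Assign each unassigned rare supplier to type $j$ at rate $z_{ij}/\ell_i\le\gamma_j$. The long-run rate of these assignments is exactly $z_{ij}$. When the supplier is the only rare one present, generate its assignment by thinning real customers, and make the match. Otherwise, use a private clock and discard the supplier on assignment. This loses at most an $\varepsilon$ fraction.

For the common types, the vector $(z_{ij}/\gamma_j)_i$ lies in a polymatroid. Write it, in polynomial time, as a mixture of greedy vertices, each of which corresponds to an ordered list of types. A type-$j$ customer draws a list. It is assigned to a uniformly random present supplier of the first listed type that has one. These assignments also have long-run rates $z_{ij}$. Make the match unless a rare supplier is present or the chosen supplier was assigned earlier.

A nonempty list produces an assignment with probability $\Omega(1/q)$. Customers with nonempty lists therefore arrive at rate $O(q\tau^*)=O(\varepsilon)$. The chosen supplier has expected age at most one, so it was assigned earlier with probability $O(\varepsilon)$. The realized match rates are at most $z$ and total $(1-O(\varepsilon))\tau^*$.

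**Intermediate targets.** Suppose that $q^{-2}<\tau^*<q$, and let $z\in\mathcal Z$ attain the target. Call a type *capped* if its original rate exceeds $q^{20}$.

Give each pair whose two rates are at least $q^3$ its own queue, with both rates equal to $q^2$. By (9), this queue can deliver $z_{ij}\le q$. These queues take at most an $\varepsilon$ fraction of any stream.

For the other pairs, follow a policy with rates $z+o(1)$. Simulate the diverted agents and all agents of capped types. The diverted agents cost at most a fraction $2\varepsilon$ of the matches. In any remaining pair with a capped type, the other type has rate below $q^3$, so the partners of each capped type have total rate at most $q^4$. Each capped type still has a real stream of rate at least $q^{20}/2$, which we use as follows.

- For a capped supplier type, serve the requests from a buffer that holds one real supplier. The buffer is empty for a fraction $O(q^{-16})$ of the time, so matches are lost at rate $O(q^{-12})$.
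- For a capped customer type, place the suppliers assigned to it in a line served by its real stream. The line is nonempty for a fraction $O(q^{-16})$ of the time. Its length is at most the number of present partners, whose second moment is $O(q^8)$. By the Cauchy–Schwarz inequality, its mean length is $O(q^{-4})$, and so is its abandonment rate.

These losses total $O((n+m)q^{-4})=O(\varepsilon)\tau^*$, and the realized rates are at most $z$ in every coordinate. ∎
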